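\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremp}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{\bf Quantitative combinatorial geometry for the number of lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the growth of the quantitative Tverberg number of the integer lattice in every fixed dimension $d\ge2$. The least $n$ such that any $n$ points of $\Z^d$ split into $m\ge2$ parts whose convex hulls share $k$ lattice points is
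\[
k+\Theta_d\bigl(m+m^{2/(d+1)}k^{(d-1)/(d+1)}\bigr).
\]
The previous upper bound was $O_d(mk^{2d/(d+1)})$. The proof rests on colorful Helly and Carath\'eodory theorems that lose an $\ep$ fraction of the lattice points and use the optimal number $\Theta_d(\ep^{-(d-1)/2})$ of sets, however many points are being counted.
\end{abstract}

\section{Introduction}

The theorems of Helly, Carath\'eodory and Tverberg each place a single point in an intersection or in a convex hull. Their quantitative versions ask for a large set there, and the two most studied measures of size are the volume and the number of lattice points. The surveys \cite{ADS17,BK22} describe both lines of work.

This paper concerns the number of lattice points. Our main result determines the quantitative Tverberg number of $\Z^d$, including the order of its second term.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.3}
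\begin{tabular}{|l|c|c|c|}
\hline & Helly & Carath\'eodory & Tverberg\\
\hline Earlier bound & $O(k^{\gamma})$ & $O(k^{\gamma})$ & $O(mk^{1+\gamma})$\\
\hline New bound & $\Theta(\ep^{-(d-1)/2})$ & $\Theta(\ep^{-(d-1)/2})$ & $k+\Theta(m+m^{1-\gamma}k^{\gamma})$\\
\hline Theorem & \ref{thm:helly} & \ref{thm:cara} & \ref{thm:main}\\
\hline
\end{tabular}
\caption{\emph{Bounds in fixed dimension, with $\gamma=(d-1)/(d+1)$.} The first two columns count the sets or points needed to retain $(1-\ep)k$ out of $k$ lattice points. There the earlier bounds retain all $k$ points, and the new ones are the optimal bounds independent of $k$.}
\end{table}

We start from the following classical statements.

\begin{theoremp}[Carath\'eodory, 1911 \cite{Car11}; B\'ar\'any, 1982 \cite{Bar82}]
If a point $x\in\R^d$ lies in the convex hull of each of the sets $X_1,\dots,X_{d+1}$, then $x\in\conv\{x_1,\dots,x_{d+1}\}$ for some $x_i\in X_i$. In particular, a point of $\conv X$ lies in the convex hull of at most $d+1$ points of $X$.
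\end{theoremp}

\begin{theoremp}[Tverberg, 1966 \cite{Tve66}]
Any $(d+1)(m-1)+1$ points of $\R^d$ can be split into $m$ parts whose convex hulls have a common point.
\end{theoremp}

\begin{theoremp}[Doignon, 1973 \cite{Doi73}]
If every $2^d$ or fewer members of a finite family of convex sets in $\R^d$ share a point of $\Z^d$, then so does the whole family.
\end{theoremp}

Our guiding idea comes from De Loera, La Haye, Rolnick and Sober\'on \cite{DLRScont}, who used it for volume, diameter and inradius. One first replaces the target set by a nearby polytope with few vertices or facets, and then pays for each of them separately with Carath\'eodory's theorem. To use this idea we need approximations measured in lattice points. These do not follow from approximations in volume, since a very thin layer can hold many lattice points.

The rest of this introduction reviews earlier work and describes the results, one type of theorem at a time. They are proved in Sections \ref{sec:helly}, \ref{sec:cara} and \ref{sec:tverberg}, each of which relies on the ones before it. Throughout, $d\ge2$ is fixed,
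\[
G(X)=|X\cap\Z^d|,\qquad \gamma=\frac{d-1}{d+1},\qquad\text{so that}\qquad 1-\gamma=\frac2{d+1},\quad \frac1\gamma-1=\frac2{d-1}.
\]
All constants, including those implicit in $O$ and $\Theta$, are positive and depend only on $d$. Constants written with a capital $C$ are at least $1$.

\subsection*{Helly-type contributions}

Aliev, Bassett, De Loera and Louveaux \cite{ABDL17} extended Doignon's theorem to intersections with $k$ lattice points, with a Helly number linear in $k$. Chestnut, Hildebrand and Zenklusen \cite{CHZ18} obtained a sublinear bound. The true order is given by the next theorem, which we will use. Its exponent is that of Andrews' bound on the number of vertices of a lattice polytope \cite{And63}.

\begin{theoremp}[Averkov, Gonz\'alez Merino, Paschke, Schymura, Weltge, 2017 \cite{AGPSW17}]
There is a constant $C_0$ with the following property. If the intersection of a finite family of convex sets in $\R^d$ contains exactly $k<\infty$ lattice points, then some subfamily of at most $C_0(k+1)^{\gamma}$ sets has the same lattice points in its intersection. The exponent $\gamma$ is best possible.
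\end{theoremp}

So a Helly theorem that keeps every lattice point must inspect more and more sets as $k$ grows. Dillon \cite{Dil21} showed that this growth disappears if the points are required to be those of an axis-parallel box. For volume, a question of Kalai and Linial was answered in \cite{DLRScont}: inspecting $\Theta(\ep^{-(d-1)/2})$ sets at a time loses only an $\ep$ fraction. Recent work in the continuous setting includes \cite{Fri26,Iva26,Paf26}.

Theorem \ref{thm:helly} shows that the same $\Theta(\ep^{-(d-1)/2})$ sets suffice for lattice points, for every $k$ and for arbitrary convex sets, also in the colorful setting. The main step, Lemma \ref{lem:drop}, is a lattice analogue of the theorem of Reisner, Sch\"utt and Werner \cite{RSW01} on dropping a facet from a polytope. We prove it by applying the theorem above inside a random coset of a random sublattice, a device familiar from the complexity of lattice problems \cite{Kho05,DK13}.

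\subsection*{Carath\'eodory-type contributions}

If $\conv X$ contains $k$ lattice points, their convex hull has $O(k^\gamma)$ vertices \cite{AGPSW17}. Hence $O(k^\gamma)$ points of $X$ capture all of them; see \cite{DLRSdisc} for a colorful version of this step. Theorem \ref{thm:cara} captures $(1-\ep)k$ of them with $O(\ep^{-(d-1)/2})$ points, which is optimal.

The proof follows the pattern that B\'ar\'any and Larman \cite{BL88} found for volume. We bound the number of points of small depth, and then take the convex hull of a random sample.

\subsection*{Tverberg-type contributions}

The \emph{quantitative Tverberg number} $T_d(m,k)$, introduced in \cite{DLRSdisc}, is the least $n$ such that any $n$ distinct points of $\Z^d$ can be partitioned into $A_1,\dots,A_m$ with
\[
G(\conv A_1\cap\dots\cap\conv A_m)\ge k.
\]
The case $k=1$ is the integer Tverberg problem, studied in \cite{Onn91,DHMM21} among others. For general $k$, the best upper bound known to us comes from the following result. Here $H_d(k)$ is the least $h$ such that a finite family of convex sets has at least $k$ common lattice points whenever every $h$ or fewer of its members do.

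\begin{theoremp}[De Loera, La Haye, Rolnick, Sober\'on, 2017 \cite{DLRSdisc}]
For all $m,k\ge1$ we have $T_d(m,k)\le H_d(k)(m-1)kd+k$.
\end{theoremp}

Together with \cite{AGPSW17}, this gives $T_d(m,k)=O(mk^{2d/(d+1)})$, while collinear points only give $T_d(m,k)\ge k+2(m-1)$. These bounds leave the order of growth open in every dimension $d\ge2$, even for two parts. Theorem \ref{thm:main} closes the gap:
\[
T_d(m,k)=k+\Theta\bigl(m+m^{2/(d+1)}k^{(d-1)/(d+1)}\bigr)\qquad(m\ge2,\ k\ge1).
\]
Thus $T_d(m,k)$ has the order of the sum $m+k$, and $T_d(m,k)/k\to1$ when $k/m\to\infty$. For two parts in the plane, the bound $O(k^{4/3})$ becomes $k+\Theta(k^{1/3})$. We do not address how the constants depend on $d$.

\section{Quantitative Helly theorems}\label{sec:helly}

We first show that one of many half-spaces can always be dropped at a small cost.

\begin{lemma}[Dropping a half-space]\label{lem:drop}
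There are constants $N_0,C_1$ with the following property. Let $Q\subset\R^d$ be convex, and let $H_1,\dots,H_N$ be closed half-spaces, where $N\ge N_0$ and $k=G(Q\cap H_1\cap\dots\cap H_N)$ is finite. Then one of the sets
\[
R_i=\Bigl(Q\cap\bigcap_{j\ne i}H_j\Bigr)\setminus H_i
\]
contains at most $C_1kN^{-1/\gamma}$ lattice points.
\end{lemma}

\begin{proof}
Let $s$ be a positive integer with $G(R_i)\ge s$ for all $i$. We claim that
\begin{equation}\label{eq:private}
N\le4C_0(1+k/s)^{\gamma}.
\end{equation}
This suffices. Indeed, for $N\ge N_0=8C_0$ we have $(N/4C_0)^{1/\gamma}\ge2$, so \eqref{eq:private} gives $k/s\ge\frac12(N/4C_0)^{1/\gamma}$. The lemma then holds with $C_1=2(4C_0)^{1/\gamma}$.

Let $\Lambda$ be a translate of a full-rank sublattice of $\Z^d$ by an integer vector. Write $k_\Lambda$ for the number of its points in $Q\cap H_1\cap\dots\cap H_N$. A subfamily of $\{Q,H_1,\dots,H_N\}$ with the same points of $\Lambda$ in its intersection must contain every $H_i$ for which $R_i$ meets $\Lambda$. Since $\Lambda$ is an affine image of $\Z^d$, the theorem of Averkov et al.\ gives
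\begin{equation}\label{eq:coset}
|\{i:R_i\cap\Lambda\ne\emptyset\}|\le C_0(1+k_\Lambda)^\gamma.
\end{equation}
The choice $\Lambda=\Z^d$ proves \eqref{eq:private} for $s=1$.

For $s\ge2$, take a prime $p$ with $s/2<p\le s$. Each $R_i$ contains $p$ lattice points that are pairwise incongruent modulo $p$. This is clear if no two of its lattice points are congruent. Otherwise $R_i$ contains points $z$ and $z+gu$, where $u$ is a primitive vector and $g$ is a positive multiple of $p$. As $R_i$ is convex, we can then take $z,z+u,\dots,z+(p-1)u$.

Choose $a\in(\Z/p\Z)^d$ and $b\in\Z/p\Z$ uniformly and independently, and let
\[
\Lambda=\{z\in\Z^d:\langle a,z\rangle\equiv b\pmod p\}.
\]
This set is empty or is a translate of a full-rank sublattice, so \eqref{eq:coset} always holds. A given lattice point lies in $\Lambda$ with probability $1/p$. Two incongruent points both do so with probability $1/p^2$. By inclusion--exclusion,
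\[
\Pr(R_i\cap\Lambda\ne\emptyset)\ge p\cdot\frac1p-\binom p2\frac1{p^2}\ge\frac12.
\]
Taking expectations in \eqref{eq:coset} and using the concavity of $x^\gamma$, we get
\[
N/2\le C_0(1+k/p)^\gamma\le2C_0(1+k/s)^\gamma.\qedhere
\]
\end{proof}

Repeated dropping gives the outer approximation we need.

\begin{proposition}\label{prop:outer}
Let $\ff$ be a finite family of closed half-spaces with $G(\bigcap\ff)=k<\infty$, and let $N\ge N_0$ be an integer. Then some subfamily $\ff'$ of at most $N$ half-spaces satisfies
\[
G\Bigl(\bigcap\ff'\Bigr)\le k\exp\bigl(C_2N^{-2/(d-1)}\bigr).
\]
\end{proposition}

\begin{proof}
As long as $j>N$ half-spaces remain, remove the one given by Lemma \ref{lem:drop} with $Q=\R^d$. This multiplies the number of lattice points by at most $1+C_1j^{-1/\gamma}$. Since $\sum_{j>N}j^{-1/\gamma}\le\frac{d-1}2N^{-2/(d-1)}$, we can take $C_2=dC_1$.
\end{proof}

A single family of examples will show that all our bounds are optimal. Put
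\[
\kappa=d(3\sqrt d)^{d-1},\qquad \phi(h)=h\bigl(2\sqrt{h-1}+1\bigr)^{d-1}.
\]
Note that $\phi(1)=1$ and $h^{(d+1)/2}\le\phi(h)\le3^{d-1}h^{(d+1)/2}$ for $h\ge1$.

\begin{lemma}\label{lem:example}
Let $r,h,n$ be positive integers with $h\le r^2$ and $n\ge\kappa r^{d+1}$. There is a set $A$ of $n$ points with $\Z^d\cap\conv A=A$ such that $hr^{d-1}$ of its points each lie in a closed half-space containing at most $\phi(h)$ points of $A$.
\end{lemma}

\begin{proof}
List the lattice points $(x,y)\in\Z^{d-1}\times\Z$ with $y\ge|x|^2$ by increasing $y$, breaking ties lexicographically. Let $A$ consist of the first $n$. An initial segment of a lexicographic order on $\R^d$ is convex, so $\Z^d\cap\conv A=A$.

At most $\kappa r^{d+1}$ of the listed points have $y<dr^2$, so all of those belong to $A$. Among them are the $hr^{d-1}$ points $(x,|x|^2+j)$ with $x\in\{0,\dots,r-1\}^{d-1}$ and $0\le j<h$. Such a point lies in the half-space
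\[
\{(x',y'):y'\le2\langle x,x'\rangle-|x|^2+j\}.
\]
A point $(x',|x'|^2+j')$ of $A$ lies in this half-space only if $|x'-x|^2+j'\le j\le h-1$. As $j'\ge0$, there are at most $\phi(h)$ such points.
\end{proof}

\begin{theorem}[Colorful quantitative Helly with lattice points]\label{thm:helly}
Let $k\ge1$, and let $\ff_1,\dots,\ff_N$ be non-empty finite families of convex sets in $\R^d$. Suppose that $G(K_1\cap\dots\cap K_N)\ge k$ for every choice $K_1\in\ff_1,\dots,K_N\in\ff_N$. Then, for some $i$,
\[
G\Bigl(\bigcap\ff_i\Bigr)\ge\bigl(1-C_HN^{-2/(d-1)}\bigr)k.
\]
Moreover, for every $N$ the relative loss can be of order $N^{-2/(d-1)}$, even when $\ff_1=\dots=\ff_N$.
\end{theorem}

\begin{proof}
Write $\delta=N^{-2/(d-1)}$. By taking $C_H$ large, we may assume that $N\ge N_0$ and $C_1\delta\le1$.

Fix $k$ lattice points in each colorful intersection, and let $W$ be the finite set of all these points. Replace each set $K$ by the polytope $\conv(W\cap K)$, and then replace each polytope by finitely many closed half-spaces that define it. The intersection of each family can only shrink, and it is now bounded. Every colorful choice of half-spaces still has $k$ common lattice points in $Q=\conv W$.

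By Proposition \ref{prop:outer}, each $\ff_i$ has a subfamily $\ff_i'$ of at most $N$ half-spaces with $G(\bigcap\ff_i')\le e^{C_2\delta}G(\bigcap\ff_i)$. We now use an exchange argument modeled on the colorful Helly theorem for volume in \cite{DLRScont}. Choose $H_i\in\ff_i'$ so that
\[
v=G(Q\cap H_1\cap\dots\cap H_N)
\]
is as small as possible. Then $v\ge k$. By Lemma \ref{lem:drop}, there is an index $i$ for which $R=Q\cap\bigcap_{j\ne i}H_j$ has $v+s$ lattice points, with $s\le C_1vN^{-1/\gamma}$. By the minimality of $v$, each member of $\ff_i'$ misses at most $s$ of these points. Therefore
\[
e^{C_2\delta}\,G\Bigl(\bigcap\ff_i\Bigr)\ge G\Bigl(\bigcap\ff_i'\Bigr)\ge v-Ns\ge(1-C_1\delta)k.
\]
This proves the bound for any $C_H\ge C_1+C_2$.

For optimality, apply Lemma \ref{lem:example} with $h=1$, $r=\lceil(2N)^{1/(d-1)}\rceil$ and $n=\lceil\kappa r^{d+1}\rceil$. We obtain a set $A=\Z^d\cap\conv A$ of $n=O(N^{1/\gamma})$ points whose convex hull has at least $2N$ vertices. Take the sets $\conv(A\setminus\{a\})$ for $2N$ of these vertices $a$. Any $N$ of the sets share $k=n-N$ lattice points, but all of them share only $k-N$. The relative loss $N/k$ has order at least $N^{-2/(d-1)}$.
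\end{proof}

We will apply this theorem through the following notion of depth.

\begin{definition}\label{def:depth}
For a finite set $A\subset\R^d$ and an integer $t\ge1$, let
\[
D_t(A)=\bigcap\{\conv B:B\subset A,\ |A\setminus B|<t\}.
\]
\end{definition}

By separation, $x\in D_t(A)$ if and only if every closed half-space containing $x$ contains at least $t$ points of $A$.

\begin{corollary}\label{cor:depth}
Every set $A$ of $n$ points of $\Z^d$ satisfies, for every $t\ge1$,
\[
G(D_t(A))\ge n-C_D\,t^{1-\gamma}n^\gamma.
\]
\end{corollary}

\begin{proof}
Take $C_D=C_H+2$. We may assume that $t<n$. Let $N=\lceil(n/t)^\gamma\rceil$, so that
\[
Nt\le2t^{1-\gamma}n^\gamma\qquad\text{and}\qquad N^{-2/(d-1)}\le(t/n)^{1-\gamma}.
\]
If $Nt\ge n$ there is nothing to prove. Otherwise, any $N$ of the sets in Definition \ref{def:depth} share at least $n-Nt$ points of $A$. Theorem \ref{thm:helly}, with all families equal, gives $G(D_t(A))\ge n-Nt-C_HnN^{-2/(d-1)}$.
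\end{proof}

\section{Quantitative Carath\'eodory theorems}\label{sec:cara}

We next approximate from the inside. The tool is the following estimate, proved by the sampling argument of Clarkson \cite{Cla95} and G\"artner and Welzl \cite{GW01}. Related bounds appear in \cite{HLO23}.

\begin{lemma}\label{lem:sample}
Let $B\subset\R^d$ be finite and let $z\in D_t(B)$. Form $R$ by keeping each point of $B$ independently with probability $q>0$. Then
\[
\Pr(z\notin\conv R)\le\frac{d+1}{qt}.
\]
\end{lemma}

\begin{proof}
Let $f(R)$ be the distance from $z$ to $\conv R$, with $f(\emptyset)=\infty$. For $a\in B$, let $E_a$ be the event that $f(R\cup\{a\})<f(R\setminus\{a\})$. This event is independent of whether $a\in R$. The point of $\conv R$ nearest to $z$ lies in the convex hull of at most $d+1$ points of $R$, so $E_a$ holds for at most $d+1$ points $a\in R$. Hence
\[
q\sum_{a\in B}\Pr(E_a)\le d+1.
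\]
It remains to see that at least $t$ of the events $E_a$ occur whenever $z\notin\conv R$. If $R$ is empty, they all occur, and $|B|\ge t$. Otherwise let $y$ be the point of $\conv R$ nearest to $z$. At least $t$ points $a\in B$ satisfy $\langle a-z,z-y\rangle\ge0$, and therefore $\langle a-y,z-y\rangle>0$. Such a point is not in $R$, and adding it to $R$ decreases $f$.
\end{proof}

\begin{proposition}\label{prop:inner}
Let $K\subset\R^d$ be convex with $G(K)=k<\infty$, and let $N\ge1$. There is a set $V\subset K\cap\Z^d$ of at most $N$ points such that
\[
G(\conv V)\ge\bigl(1-C_IN^{-2/(d-1)}\bigr)k.
\]
\end{proposition}

\begin{proof}
Let $A=K\cap\Z^d$, which we may assume is non-empty. Every lattice point of $D_t(A)$ belongs to $A$, so Corollary \ref{cor:depth} gives
\begin{equation}\label{eq:shallow}
|A\setminus D_t(A)|\le C_D\,t^{1-\gamma}k^\gamma.
\end{equation}
Let $u$ be a positive integer, to be chosen later. Form $R$ by keeping each point of $A$ independently with probability $1/u$, and put $\pi(z)=\Pr(z\notin\conv(R\setminus\{z\}))$ for $z\in A$.

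If $z\in D_t(A)$ and $t\ge2$, then $z\in D_{t-1}(A\setminus\{z\})$, and Lemma \ref{lem:sample} gives $\pi(z)\le2(d+1)u/t$. Split $A$ into the points outside $D_{2u}(A)$ and the points in $D_{2^ju}(A)\setminus D_{2^{j+1}u}(A)$ for $j\ge1$. By \eqref{eq:shallow},
\[
\sum_{z\in A}\pi(z)\le C_Dk^\gamma\Bigl((2u)^{1-\gamma}+\sum_{j\ge1}\frac{2(d+1)}{2^j}(2^{j+1}u)^{1-\gamma}\Bigr)\le\frac{C_3}2\,u^{1-\gamma}k^\gamma,
\]
where the series converges because $\gamma>0$.

Let $V$ be the vertex set of $\conv R$, and let $M=|A\setminus\conv V|$. A point $z$ belongs to $V$ with probability $\pi(z)/u$, and it lies outside $\conv V$ with probability $(1-1/u)\pi(z)$. So $\E(u|V|+M)\le2\sum_z\pi(z)$, and some outcome satisfies
\[
u|V|+M\le C_3u^{1-\gamma}k^\gamma.
\]
Now take $u=\lceil k(C_3/N)^{1/\gamma}\rceil$. Then $|V|\le C_3(k/u)^\gamma\le N$. If $u=1$, then $R=A$ and $M=0$. Otherwise $u\le2k(C_3/N)^{1/\gamma}$, and $M\le2C_3(C_3/N)^{2/(d-1)}k$.
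\end{proof}

With this approximation available, the method of \cite{DLRScont} applies directly.

\begin{theorem}[Colorful quantitative Carath\'eodory with lattice points]\label{thm:cara}
Let $X_1,\dots,X_N\subset\R^d$ be non-empty sets whose convex hulls all contain a convex set $K$ with $G(K)=k<\infty$. Then there are $x_1\in X_1,\dots,x_N\in X_N$ such that
\[
G(\conv\{x_1,\dots,x_N\})\ge\bigl(1-C_CN^{-2/(d-1)}\bigr)k.
\]
Moreover, for every $N$ the relative loss can be of order $N^{-2/(d-1)}$, even when $X_1=\dots=X_N$.
\end{theorem}

\begin{proof}
By taking $C_C$ large, we may assume that $N\ge d+1$. Apply Proposition \ref{prop:inner} with $\lfloor N/(d+1)\rfloor\ge N/(2d+2)$ in place of $N$. Give each point of the resulting set $V$ its own $d+1$ sets $X_i$. By B\'ar\'any's theorem, that point lies in the convex hull of a colorful choice from those sets. Choosing arbitrarily from the unused sets, we obtain $\conv V\subset\conv\{x_1,\dots,x_N\}$, as required.

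For optimality, let every $X_i$ be the set $A$ used at the end of the proof of Theorem \ref{thm:helly}, and let $K=\conv A$. The convex hull of any $N$ points of $A$ misses at least $N$ vertices of $K$, while $|A|=O(N^{1/\gamma})$.
\end{proof}

\section{Quantitative Tverberg theorems}\label{sec:tverberg}

We can now state the main result.

\begin{theorem}[The quantitative Tverberg number of $\Z^d$]\label{thm:main}
For every $d\ge2$ there are constants $c,C>0$ such that, for all $m\ge2$ and $k\ge1$,
\[
c\bigl(m+m^{1-\gamma}k^\gamma\bigr)\le T_d(m,k)-k\le C\bigl(m+m^{1-\gamma}k^\gamma\bigr).
\]
\end{theorem}

For the upper bound, it is convenient to fix the number of points instead of $k$.

\begin{theorem}\label{thm:partition}
Every set $A$ of $n\ge m$ points of $\Z^d$ has a partition into parts $A_1,\dots,A_m$ such that
\[
G\Bigl(\bigcap_{i=1}^m\conv A_i\Bigr)\ge n-C_T\,m^{1-\gamma}n^\gamma.
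\]
\end{theorem}

We assemble the partition from small pieces. Fix an integer $N_1$ with $C_IN_1^{-2/(d-1)}\le1/2$, let $\beta=(d+1)N_1$, and fix an integer $\alpha\ge5$ with $C_D(\beta/\alpha)^{1-\gamma}\le1/2$.

\begin{definition}
A \emph{block} in $A$ is a tuple $(B_1,\dots,B_m)$ of pairwise disjoint non-empty subsets of $A$, with at most $\beta m$ points in total. Its \emph{core} is $\bigcap_{i=1}^m\conv B_i$.
\end{definition}

\begin{lemma}\label{lem:block}
Every finite set $A\subset\Z^d$ with $|A|\ge\alpha m$ has a block whose core contains at least $|A|/4>m$ lattice points.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:depth} and the choice of $\alpha$, the set $D_{\beta m}(A)$ contains at least $|A|/2$ lattice points. By Proposition \ref{prop:inner}, it has a subset $V$ of at most $N_1$ points with $G(\conv V)\ge|A|/4$.

We choose $B_1,\dots,B_m$ one at a time, each of size at most $\beta$. Before each step, fewer than $\beta m$ points have been used. So the convex hull of the unused points contains $D_{\beta m}(A)$, and hence $V$. By Carath\'eodory's theorem, $V$ lies in the convex hull of at most $(d+1)N_1=\beta$ unused points, which we take as the next set $B_i$. The core of the resulting block contains $\conv V$.
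\end{proof}

The greedy removal of points around a deep set is the argument of \cite{DLRSdisc}. The saving here is that each part has to surround only $N_1$ points, whatever the value of $k$. Lemma \ref{lem:block} already gives $T_d(m,k)\le\max\{\alpha m,4k\}$. To reach the sharp second term we combine many blocks and charge a price for each.

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Consider the collections $\bb$ of blocks in $A$ in which no two blocks share a point. Let $K(\bb)$ be the convex hull of the union of their cores. It is a polytope, possibly empty. Choose $\bb$ to maximize
\[
G(K(\bb))-m|\bb|,
\]
and write $K=K(\bb)$, $k=G(K)$ and $b=|\bb|$.

Let $A_i$ be the union of the $i$-th sets of all the blocks in $\bb$, and distribute the remaining points arbitrarily. Each $\conv A_i$ contains every core, and therefore contains $K$. So it suffices to bound $k$ from below, and we may assume that $k<n$.

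\medskip
\noindent\textbf{Claim 1.} We have $b\le3(C_Cn/m)^\gamma$.

This is clear if $b\le1$. Otherwise let $N=\lfloor b/2\rfloor$, so that $2N\le b\le3N$. Comparison with the empty collection shows that $k>0$. Apply Theorem \ref{thm:cara} to $K$, with every $X_i$ equal to the union of the cores. The $N$ points it provides lie in the cores of a subcollection $\bb'$ of at most $N$ blocks, and
\[
G(K(\bb'))\ge k-C_CnN^{-2/(d-1)}.
\]
The maximality of $\bb$ now gives
\[
mN\le m(b-|\bb'|)\le C_CnN^{-2/(d-1)}.
\]
Hence $N\le(C_Cn/m)^\gamma$, which proves the claim.

\medskip
Let $F$ be the set of points of $A$ that belong to no block of $\bb$.

\medskip
\noindent\textbf{Claim 2.} We have $D_{\alpha m}(F)\subset K$.

Suppose that $x\in D_{\alpha m}(F)\setminus K$, and take a closed half-space $H$ that contains $x$ and is disjoint from $K$. Then $|F\cap H|\ge\alpha m$. By Lemma \ref{lem:block}, there is a block in $F\cap H$ whose core has more than $m$ lattice points. This core lies in $H$, so none of its points is in $K$. Adding the block to $\bb$ increases $G(K(\bb))$ by more than $m$, contradicting maximality.

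\medskip
By Claim 2 and Corollary \ref{cor:depth},
\[
k\ge|F|-C_D(\alpha m)^{1-\gamma}n^\gamma.
\]
By Claim 1,
\[
|F|\ge n-\beta mb\ge n-3\beta C_C^\gamma\,m^{1-\gamma}n^\gamma.
\]
The theorem follows with $C_T=3\beta C_C^\gamma+C_D\alpha^{1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bound, let $n=k+x$, where
\[
x=\bigl\lceil(2C_T)^{1/(1-\gamma)}\bigl(m+m^{1-\gamma}k^\gamma\bigr)\bigr\rceil.
\]
Since $n^\gamma\le k^\gamma+x^\gamma$, we have
\[
C_Tm^{1-\gamma}n^\gamma\le C_Tm^{1-\gamma}k^\gamma+C_T(m/x)^{1-\gamma}x\le\frac x2+\frac x2.
\]
By Theorem \ref{thm:partition}, any $n$ lattice points have a partition into $m$ parts whose convex hulls share at least $k$ lattice points.

For the lower bound, note that removing fewer than $m$ points from $A$ leaves some part of any $m$-partition intact. The intersection of the convex hulls of the parts therefore lies in $D_m(A)$. Also, adding points never destroys a good partition. So $T_d(m,k)>|A|$ for every $A\subset\Z^d$ with $G(D_m(A))<k$.

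Taking $k-1+2(m-1)$ consecutive lattice points on a line gives $T_d(m,k)\ge k+2(m-1)\ge k+m$. This settles the case $k<2^{d+1}\kappa m$, in which $m^{1-\gamma}k^\gamma=O(m)$.

Now suppose that $k\ge2^{d+1}\kappa m$. Let $h$ be the largest positive integer with $\phi(h)<m$, which exists because $m\ge2$. Let $r$ be the largest integer with $\kappa r^{d+1}\le k$. Then
\[
h^{(d+1)/2}<m\le\phi(h+1)\le3^{d-1}(2h)^{(d+1)/2}\qquad\text{and}\qquad r^{d+1}>\frac{k}{2^{d+1}\kappa}\ge m.
\]
It follows that $h\le r^2$, and that $hr^{d-1}\ge c'm^{1-\gamma}k^\gamma$ for a constant $c'>0$.

Apply Lemma \ref{lem:example} with $n=k-1+hr^{d-1}\ge k$. Every lattice point of $D_m(A)$ belongs to $A$, and $hr^{d-1}$ points of $A$ lie outside $D_m(A)$. Thus $G(D_m(A))\le k-1$, and
\[
T_d(m,k)\ge k+c'm^{1-\gamma}k^\gamma.
\]
Averaging this with the bound $T_d(m,k)\ge k+m$ completes the proof.
\end{proof}

\noindent\textbf{Remark.} The upper bound of Theorem \ref{thm:main} also holds when $\Z^d$ is replaced by a union $S$ of finitely many translates of a full-rank lattice, with constants depending on the number of translates as well. Applying Proposition \ref{prop:outer} to each translate and uniting the subfamilies proves that proposition for $S$. After the reduction to half-spaces, this gives the case of equal families in Theorem \ref{thm:helly}. The later upper bounds use no other property of the lattice.

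\end{document}
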